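\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Hen}{\mathbb{H}}
\newcommand{\hen}{\mathrm{h}}
\newcommand{\Imu}{\mathbb{I}}
\newcommand{\Dc}{\mathcal{D}}

\begin{document}

\title{A Short Proof of the Secure GDoF of the Symmetric Gaussian Wiretap Channel with a Helper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Geng determined the secure generalized degrees-of-freedom (GDoF) of the symmetric Gaussian wiretap channel with a helper, for almost all channel coefficients. We give a short, self-contained proof of their theorem. The converse applies one inequality with three choices of side information. Achievability uses one scheme for all regimes: the transmitter and the helper share a constellation made of many small digits with randomly chosen weights, and a single union bound gives its minimum distance. Neither Diophantine approximation nor an outage set is needed. As a result, the formula holds for \emph{all} channel coefficients when the direct and cross links have different exponents, and for every irrational cross ratio of the coefficients when the exponents are equal.
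\end{abstract}

\section{Introduction}

Information-theoretic secrecy, introduced by Shannon \cite{Shannon}, was brought to noisy channels by Wyner \cite{Wyner} and by Csisz\'ar and K\"orner \cite{CK}. In a Gaussian wiretap channel, the secure rate can be raised by a helper that jams the eavesdropper \cite{TY,Tang}. The jamming also reaches the legitimate receiver, so its power and its structure both matter.

This work concerns the high signal-to-noise ratio behavior of the channel with one helper. The work in \cite{HY} showed that structured jamming gives positive secure degrees-of-freedom (DoF), and that $1/2$ is achievable when a certain ratio of the gains is an algebraic irrational. The work in \cite{XU} showed, through real interference alignment \cite{MGMK}, that $1/2$ is the exact value for almost all gains. Links of unequal strength are captured by the GDoF metric \cite{ETW}. For a model with equal gains at the eavesdropper, the work in \cite{FW} gave GDoF bounds that do not depend on the rationality of the gains but match only for some parameters. For the symmetric channel, Chen and Geng \cite{CG} found the exact secure GDoF. Their converse consists of three separately derived bounds and draws on entropy inequalities from \cite{Chen}. Their achievability proof treats six regimes, two of which need measure estimates from \cite{NM,CL}. We know of no other proof of their theorem.

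The contribution of this work is a simpler proof, which rests on two observations.
\begin{itemize}
\item If the two transmitted signals are quantized with the \emph{same} step, the converse reduces to tracking one conditional entropy of the jamming signal. This quantity bounds what secrecy can gain and also what reliability must lose, and it cancels.
\item The genericity needed to separate signal from jamming can be built into the \emph{constellation}, instead of being demanded of the channel. The two terms of the resulting union bound are exactly the two converse bounds.
\end{itemize}
Beyond textbook facts on entropy, the only result we import is the wiretap coding theorem for finite alphabets.

Several ingredients come from earlier work. Our side information $T$ is a quantized form of the genie signal $s_{22}$ of \cite{CG}, and our lowest digit merges their middle and private signals. Playing a secrecy bound against a decodability bound to eliminate the helper's entropy is the method of \cite{XU}. Converses based on quantized signals appear in \cite{DJ,MXU,FW}. The leakage bound of one bit per aligned layer is from \cite{HY}. The closest relatives of our constellation are the self-similar inputs of \cite{WSV,SB}. In particular, \cite{SB} avoids Diophantine conditions on interference channels by choosing a generic contraction parameter, using a deep theorem of Hochman. With independent weights, an elementary union bound suffices here. It is the kind of estimate that \cite{NM} applies to the channel gains.

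Section~\ref{sec:model} fixes the model and Section~\ref{sec:main} states the theorem. Section~\ref{sec:converse} proves the converse, and Sections~\ref{sec:ach} and~\ref{sec:dist} prove achievability. We write $\Hen$, $\hen$ and $\Imu$ for entropy, differential entropy and mutual information, and $x^+=\max\{x,0\}$. Logarithms are binary, and $\lfloor\cdot\rfloor$ acts on vectors coordinatewise.

\section{System model}\label{sec:model}

The model is the symmetric one of \cite{CG}. Let $P\ge 1$, $p=\sqrt P$, $\alpha\ge 0$ and $h_{ij}\in(1,2]$, all known to every node. At time $t$ the legitimate receiver and the eavesdropper observe, respectively,
\begin{align*}
y_1(t)&=p\,h_{11}x_1(t)+p^{\alpha}h_{12}x_2(t)+z_1(t),\\
y_2(t)&=p^{\alpha}h_{21}x_1(t)+p\,h_{22}x_2(t)+z_2(t).
\end{align*}
The inputs satisfy $\E|x_j(t)|^2\le 1$. Each noise sequence is i.i.d.\ $\mathcal N(0,1)$ and independent of the message and the inputs.

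The transmitter encodes a uniform message $w\in\{1,\dots,2^{nR}\}$ into $x_1^n$, using private randomness. The helper sends a random sequence $x_2^n$ that is independent of $(w,x_1^n)$. A rate $R$ is achievable if, for every $\epsilon>0$ and all large $n$, there is such a code and a decoder $\hat w(y_1^n)$ with
\begin{equation}\label{eq:constraints}
\Pr[\hat w\ne w]\le\epsilon,\qquad \Imu(w;y_2^n)\le n\epsilon .
\end{equation}
The secure capacity $C$ is the supremum of the achievable rates, and the secure GDoF is
\[
d(\alpha)=\lim_{P\to\infty}\frac{C}{\frac12\log P}=\lim_{p\to\infty}\frac{C}{\log p}.
\]

We measure both signals as they arrive at the eavesdropper. With $A=p^{\alpha}h_{21}x_1$ and $B=p\,h_{22}x_2$, the channel reads
\begin{equation}\label{eq:channel}
y_1=aA+bB+z_1,\qquad y_2=A+B+z_2,
\end{equation}
where $a=p^{1-\alpha}h_{11}/h_{21}$ and $b=p^{\alpha-1}h_{12}/h_{22}$. Thus $a$ and $b$ are within a factor of $2$ of $p^{1-\alpha}$ and $p^{\alpha-1}$, respectively. The \emph{cross ratio} of the coefficients is $\theta=h_{11}h_{22}/(h_{12}h_{21})$.

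\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that $\alpha\neq1$, or that $\alpha=1$ and $\theta$ is irrational. Then the limit $d(\alpha)$ exists, and
\begin{equation}\label{eq:seven}
d(\alpha)=\begin{cases}
1, & 0\le\alpha\le 1/2,\\
2-2\alpha, & 1/2\le\alpha\le 3/4,\\
2\alpha-1, & 3/4\le\alpha\le 5/6,\\
3/2-\alpha, & 5/6\le\alpha\le 1,\\
\alpha/2, & 1\le\alpha\le 4/3,\\
2-\alpha, & 4/3\le\alpha\le 2,\\
0, & 2\le\alpha .
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Define the exponents
\[
\Delta=|1-\alpha|,\quad \mu=\min\{1,\alpha\},\quad M=\mu+\Delta,\quad m=\mu-\Delta,\quad \ell=\min\{1,\,2(1-\alpha)^+\}.
\]
Note that $M=\max\{1,\alpha\}\ge\ell$. By the substitution in Appendix~\ref{app:formula}, the right-hand side of \eqref{eq:seven} equals
\begin{equation}\label{eq:dstar}
d^*=\min\Bigl\{\frac{M+\ell}{2},\ \max\{\ell,m\}\Bigr\}.
\end{equation}
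Lemma~\ref{lem:converse} in Section~\ref{sec:converse} gives $\limsup_{p\to\infty} C/\log p\le d^*$. Sections~\ref{sec:ach} and~\ref{sec:dist} give $\liminf_{p\to\infty} C/\log p\ge d^*$.
\end{proof}

\begin{remark}
The cross ratio is irrational for almost all $\{h_{ij}\}\in(1,2]^{2\times2}$, so Theorem~\ref{thm:main} contains \cite[Theorem~1]{CG}. Some condition at $\alpha=1$ is necessary: if $\theta=1$, the channel is degraded and its secure DoF is zero \cite[Remark~8]{HY}.
\end{remark}

\begin{remark}
For $5/6<\alpha<4/3$, the scheme of \cite{CG} works outside an outage set of coefficients that changes with $P$ and has measure tending to zero. Our scheme works for each fixed channel in Theorem~\ref{thm:main} at every sufficiently large $P$, so it gives the limit directly.
\end{remark}

The exponents have a simple meaning. Both senders can reach amplitude $p^\mu$ at the eavesdropper. Signals of that amplitude arrive at the legitimate receiver with amplitudes of order $p^M$ and $p^m$. The first $\ell$ GDoF can be protected by jamming that stays below the noise at the legitimate receiver. For the remaining $d^*-\ell$, that receiver also decodes the jamming.

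\section{Converse}\label{sec:converse}

\begin{lemma}\label{lem:converse}
There is an absolute constant $c_0$ such that $C\le d^*\log p+c_0$ for all $p\ge1$, $\alpha\ge0$ and $h_{ij}\in(1,2]$.
\end{lemma}

Fix a code satisfying \eqref{eq:constraints} with $\epsilon<1$. In this section all signals are vectors in $\mathbb R^n$, and the superscript $n$ is dropped. We write $L=n\log p$, and $O(n)$ stands for an absolute constant times $n$. Let $\|V\|=(\frac1n\sum_t\E V(t)^2)^{1/2}$. We say that $G$ \emph{determines $V$ to level $\tau$} if $\|V-f(G)\|\le c\,p^{\tau}$ for some function $f$ and an absolute constant $c$.

\begin{lemma}\label{lem:level}
If $G$ determines $V$ to level $\tau$, then $\Hen(\lfloor V\rfloor\,|\,G)\le\tau^+L+O(n)$. The same bound holds for $\hen(V|G)$ if $V$ has a density given $G$.
\end{lemma}
\begin{proof}
This is the Gaussian maximum-entropy bound; see Appendix~\ref{app:level}.
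\end{proof}

The proof of Lemma~\ref{lem:converse} uses three quantized signals and one entropy:
\[
K=\lfloor p^{-\Delta}A\rfloor,\qquad S=\lfloor p^{-\Delta}B\rfloor,\qquad T=\lfloor p^{-\alpha}B\rfloor,\qquad J=\Hen(S|T).
\]
Here $T$ is the part of the jamming that rises above $A$, and is therefore visible to the eavesdropper. The following facts are read off from \eqref{eq:channel} and the power constraints.
\begin{itemize}
\item[(a)] $y_2$ determines $p^{-\alpha}B$ to level $0$, since $p^{-\alpha}y_2-p^{-\alpha}B=h_{21}x_1+p^{-\alpha}z_2$.
\item[(b)] $(y_2,S)$ determines $p^{-\Delta}A$ to level $0$, since $\|p^{-\Delta}y_2-S-p^{-\Delta}A\|\le2$.
\item[(c)] $(y_1,x_1)$ determines $p^{-\Delta}B$ to level $0$, since $(y_1-aA)/b=B+z_1/b$ and $p^{-\Delta}/b\le2$.
\item[(d)] $T$ determines $B$ to level $\mu$, since $\|B-p^\alpha T\|\le p^\alpha$ and $\|B\|\le2p$.
\item[(e)] $K$ determines $aA$ to level $\ell$, since $\|aA-ap^{\Delta}K\|\le 2p^{2(1-\alpha)^+}$ and $\|aA\|\le2p$.
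\end{itemize}

\subsection{The gain and the cost of jamming}

By the secrecy constraint, (a), (b) and Lemma~\ref{lem:level},
\begin{align}
\Imu(w;K)&\le\Imu(w;y_2)+\Hen(K|y_2)\nonumber\\
&\le n\epsilon+\Hen(T|y_2)+\Hen(S|T)+\Hen(K|y_2,S)\le J+O(n).\label{eq:gain}
\end{align}
Next, $\hen(y_1|x_1,T,S)\ge\hen(y_1|x_1,x_2)=\hen(z_1)\ge0$, and $(S,T)$ is independent of $x_1$. Hence, by (c) and Lemma~\ref{lem:level},
\begin{equation}\label{eq:cost}
\hen(y_1|x_1,T)\ge\Imu(S;y_1|x_1,T)=J-\Hen(S|y_1,x_1,T)\ge J-O(n).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:converse}}

Let $G_1$ be a function of $x_1$ and $G_2$ a function of $x_2$. Then $G_2$ is independent of $(w,G_1)$, and $w\to(x_1,G_2)\to y_1$ is a Markov chain. Therefore
\begin{align}
\Imu(w;y_1)&\le\Imu(w;G_1)+\Imu(w;y_1|G_1,G_2)\nonumber\\
&\le\Imu(w;G_1)+\hen(y_1|G_1,G_2)-\hen(y_1|x_1,G_2).\label{eq:master}
\end{align}
We apply \eqref{eq:master} three times, always bounding the middle term by Lemma~\ref{lem:level}.

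\emph{1) Take $(G_1,G_2)=(K,x_2)$.} By (e), this pair determines $y_1$ to level $\ell$. With \eqref{eq:gain} and $\hen(y_1|x_1,x_2)\ge0$, we get
\begin{equation}\label{eq:one}
\Imu(w;y_1)\le J+\ell L+O(n).
\end{equation}

\emph{2) Take $(G_1,G_2)=(0,T)$.} Since $\|y_1\|\le5p^M$, \eqref{eq:cost} gives
\begin{equation}\label{eq:two}
\Imu(w;y_1)\le ML-J+O(n).
\end{equation}

\emph{3) Take $(G_1,G_2)=(K,T)$, for $\alpha\le1$.} Here $b\le2p^{-\Delta}$, so $T$ determines $bB$ to level $m$ by (d). Together with (e), the pair determines $y_1$ to level $\max\{\ell,m\}$. The terms $J$ from \eqref{eq:gain} and \eqref{eq:cost} cancel, leaving
\begin{equation}\label{eq:three}
\Imu(w;y_1)\le\max\{\ell,m\}L+O(n).
\end{equation}
For $\alpha>1$, the bound \eqref{eq:three} follows from \eqref{eq:one}, because $\ell=0$ and (d) gives $J\le m^+L+O(n)$.

The average of \eqref{eq:one} and \eqref{eq:two}, together with \eqref{eq:three}, shows that $\Imu(w;y_1)\le d^*L+O(n)$. Fano's inequality gives $(1-\epsilon)nR\le\Imu(w;y_1)+1$. Dividing by $n$ and letting $\epsilon\to0$ proves Lemma~\ref{lem:converse}.

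\section{Achievability}\label{sec:ach}

Assume the hypothesis of Theorem~\ref{thm:main}. Fix an integer $q\ge2$. If $d^*>\ell$, fix any $\lambda\in(0,d^*-\ell)$. By \eqref{eq:dstar}, it satisfies
\begin{equation}\label{eq:lambda}
2\lambda+\ell<M,\qquad \lambda+\ell<m .
\end{equation}
Otherwise $d^*=\ell$, and we set $\lambda=0$. Throughout, $p$ is sufficiently large given $\alpha$, $\{h_{ij}\}$, $q$ and $\lambda$.

\subsection{Codebook}

The codebook is supplied by the wiretap coding theorem \cite{CK}, in the following form.

\begin{quote}
\emph{Consider a memoryless channel with finite alphabets, with input $v$, legitimate output $\hat v$ and eavesdropper output $\tilde v$. For any distribution of $v$, every rate below $\Imu(v;\hat v)-\Imu(v;\tilde v)$ is attained by stochastic encoders for which the error probability and $\frac1n\Imu(w;\tilde v^n)$ tend to zero as $n\to\infty$.}
\end{quote}

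We turn \eqref{eq:channel} into such a channel. Its input alphabet is the set of digit vectors $v=(v_0,v_1,\dots,v_k)$ in
\[
\Dc=\{0,\dots,N-1\}\times\{0,\dots,q-1\}^k,
\]
where
\[
g=\log p,\qquad N=\Bigl\lceil\frac{p^{\ell}}{g^2}\Bigr\rceil,\qquad k=\Bigl\lfloor\frac{\lambda\log p}{\log(2q)}\Bigr\rfloor .
\]
Note that $gv_0\le p^\ell/g$, and that $v_0=0$ when $\alpha\ge1$. At each time, the helper draws a fresh, independent $u$ uniformly from $\Dc$.

\subsection{Constellation and alignment}

Both senders use the same linear map:
\[
A=\varphi(v),\qquad B=\varphi(u),\qquad \varphi(v)=\frac ga\,v_0+\sum_{i=1}^k\xi_iv_i .
\]
If $\lambda=0$, the sum is empty. Otherwise the weights $\xi_i$ are given by the next lemma. They are fixed and known to all nodes.

\begin{lemma}\label{lem:dist}
Let $\lambda>0$ satisfy \eqref{eq:lambda}. For all large $p$, there exist $\xi_1,\dots,\xi_k\in[0,\,p^\mu/(2kq)]$ such that
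\begin{equation}\label{eq:dist}
\Bigl|\sum_{i=1}^k\xi_i(ar_i+bs_i)\Bigr|\ge2gp^{\ell}
\end{equation}
for every nonzero $(r,s)\in\mathbb Z^k\times\mathbb Z^k$ whose entries are smaller than $q$ in absolute value.
\end{lemma}
\begin{proof}
See Section~\ref{sec:dist}.
\end{proof}

The power constraints hold for every symbol. Indeed, $\sum_{i\ge1}\xi_iv_i\le p^\mu/2$. The term $gv_0/a$ is zero for $\alpha\ge1$ and at most $2p^{\ell-1+\alpha}/g\le p^\mu/2$ for $\alpha<1$. Hence $A,B\in[0,p^\mu]$, and so $x_1,x_2\in[0,1]$.

The received signals are
\begin{equation}\label{eq:received}
y_1=\underbrace{\sum_{i=1}^k\xi_i(av_i+bu_i)+gv_0}_{\sigma}+\frac ba\,gu_0+z_1,\qquad y_2=\varphi(v+u)+z_2 .
\end{equation}

\subsection{Secure rate analysis}

Let $v$ be uniform on $\Dc$.

\emph{The eavesdropper.} We give the eavesdropper the integer vector $\tilde v=v+u$. By \eqref{eq:received}, $\Imu(w;y_2^n)\le\Imu(w;\tilde v^n)$ for every code. Each coordinate of $\tilde v$ takes at most twice as many values as the same coordinate of $u$. Therefore
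\begin{equation}\label{eq:leak}
\Imu(v;\tilde v)=\Hen(v+u)-\Hen(u)\le k+1 .
\end{equation}

\emph{The legitimate receiver.} Distinct tuples $(v,u_1,\dots,u_k)$ give values of $\sigma$ that are at least $g$ apart. This is clear if they differ only in $v_0$. Otherwise, \eqref{eq:dist} gives a distance of at least $2gp^\ell-p^\ell/g\ge g$. The remaining interference $bgu_0/a$ is zero for $\alpha\ge1$ and at most $4p^{\ell-2(1-\alpha)}/g\le4/g$ for $\alpha<1$.

The receiver picks the value of $\sigma$ nearest to $y_1$ and outputs the corresponding $\hat v\in\Dc$. The probability that $\hat v\ne v$ is at most $\delta=\Pr[\,|z_1|\ge g/2-4/g\,]$, which tends to zero as $p\to\infty$. By Fano's inequality,
\begin{equation}\label{eq:decode}
\Imu(v;\hat v)\ge(1-\delta)(\log N+k\log q)-1 .
\end{equation}

\emph{The rate.} The channel $v\to(\hat v,\tilde v)$ is memoryless and has finite alphabets. The coding theorem, \eqref{eq:leak} and \eqref{eq:decode} give
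\[
C\ge(1-\delta)(\log N+k\log q)-k-2 .
\]
Since $\log N/\log p\to\ell$ and $k/\log p\to\lambda/\log(2q)$, we obtain
\[
\liminf_{p\to\infty}\frac{C}{\log p}\ge\ell+\lambda\,\frac{\log q-1}{\log q+1}.
\]
The left-hand side depends on neither $q$ nor $\lambda$. Letting $q\to\infty$ and $\lambda\to d^*-\ell$ shows that it is at least $d^*$.

\section{Proof of Lemma~\ref{lem:dist}}\label{sec:dist}

Condition \eqref{eq:dist} is symmetric in $(a,r)$ and $(b,s)$. Exchanging the two if $\alpha>1$, we may assume that $a$ is within a factor of $2$ of $p^{\Delta}$, and $b$ of $p^{-\Delta}$. There is then a constant $c>0$, independent of $p$, such that for large $p$ and all integers $|r_i|,|s_i|<q$,
\begin{equation}\label{eq:coef}
|ar_i+bs_i|\ge\begin{cases}c\,p^{\Delta},& r_i\ne0,\\ c\,p^{-\Delta},& r_i=0,\ s_i\ne0.\end{cases}
\end{equation}
The second case is immediate. For $\alpha\ne1$, the first holds because $p^\Delta/2-2qp^{-\Delta}\ge p^\Delta/4$ for large $p$. For $\alpha=1$, the gains $a$ and $b$ do not depend on $p$, and $a/b=\theta$ is irrational. The left-hand side of \eqref{eq:coef} then ranges over a fixed finite set of positive numbers.

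Draw $\xi_1,\dots,\xi_k$ independently and uniformly from $[0,\,p^\mu/(2kq)]$. Fix $(r,s)$ and an index $i$ with $(r_i,s_i)\ne(0,0)$. Given the other weights, \eqref{eq:dist} fails only if $\xi_i$ lies in an interval of length $4gp^\ell/|ar_i+bs_i|$. This has probability at most
\[
\frac{8kqg\,p^{\ell-\mu}}{|ar_i+bs_i|}.
\]
At most $(2q)^{2k}\le p^{2\lambda}$ pairs $(r,s)$ have $r\ne0$, and for these we choose $i$ with $r_i\neq0$. At most $(2q)^k\le p^{\lambda}$ pairs have $r=0$. By \eqref{eq:coef} and the union bound, the probability that \eqref{eq:dist} fails for some pair is at most
\[
\frac{8kqg}{c}\,p^{\ell-\mu}\bigl(p^{2\lambda-\Delta}+p^{\lambda+\Delta}\bigr)
=\frac{8kqg}{c}\bigl(p^{2\lambda+\ell-M}+p^{\lambda+\ell-m}\bigr).
\]
Both exponents are negative by \eqref{eq:lambda}, while $kg\le\lambda(\log p)^2$. The bound is therefore less than $1$ for all large $p$, and suitable weights exist.

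\section{Conclusion}

The seven-piece secure GDoF formula of Chen and Geng is the minimum of two bounds. In the converse, both come from \eqref{eq:master} once the jamming entropy $J$ is eliminated. In the scheme, they correspond to the two kinds of collision in a random constellation: those in which the digits of the more strongly received signal differ, and those in which they agree. Because the randomness lies in the constellation, the only channels not covered are those with $\alpha=1$ and a rational cross ratio.

\appendices

\section{Proof of Lemma~\ref{lem:level}}\label{app:level}

Conditioning does not increase differential entropy, and the Gaussian law maximizes it for a given second moment. Hence
\[
\hen(V|G)\le\hen(V-f(G))\le\frac n2\log\bigl(2\pi e\,\|V-f(G)\|^2\bigr)\le\tau^+L+O(n).
\]
For the discrete bound, let $U$ be uniform on $[0,1)^n$ and independent of $(V,G)$. Then $\Hen(\lfloor V\rfloor\,|\,G)=\hen(\lfloor V\rfloor+U\,|\,G)$. Since $\|\lfloor V\rfloor+U-V\|\le1$, the variable $G$ determines $\lfloor V\rfloor+U$ to level $\tau^+$, and the first bound applies.

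\section{Agreement of \eqref{eq:seven} and \eqref{eq:dstar}}\label{app:formula}

For $\alpha\le1/2$, we have $\ell=M=1$ and $m\le0$, so $d^*=1$.

For $1/2\le\alpha\le1$, we have $(\ell,m,M)=(2-2\alpha,\,2\alpha-1,\,1)$. Thus $d^*=\min\{3/2-\alpha,\ \max\{2-2\alpha,\,2\alpha-1\}\}$, with breakpoints at $3/4$ and $5/6$.

For $\alpha\ge1$, we have $(\ell,m,M)=(0,\,2-\alpha,\,\alpha)$. Thus $d^*=\min\{\alpha/2,\,(2-\alpha)^+\}$, with breakpoints at $4/3$ and $2$.

\end{document}
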